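\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite,enumitem,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\Hs}{\mathcal H}
\newcommand{\dd}{{\rm d}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Dir}{Dir}
\DeclareMathOperator{\Jac}{Jac}
\newcommand{\step}[2]{\par\medskip\noindent\textit{Step #1: #2}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{The non-parametric Plateau problem with partial free boundary:\\ any number of arcs and any genus}
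\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study graphs of least area over a convex planar domain $\Om$ which are prescribed on $n$ arcs of $\partial\Om$ and land freely on the horizontal plane. Bellettini, Marziani and Scala showed that for $n\le2$ this problem is equivalent, after reflection, to a parametric Plateau problem, and left the case $n>2$ open. We prove the equivalence for all $n$ and for merely continuous data: the doubled minimizers are exactly the least area surfaces of genus zero. Allowing $g$ interior contact regions gives exactly the least area surfaces of genus at most $g$, and the bound on the genus cannot be dropped. We also prove that every minimizer has an analytic free boundary, even for integrable data. Finally, every minimal surface spanning the doubled boundary curves, minimizing or not, is an embedded doubled graph.
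\end{abstract}

\noindent{\bf AMS (MOS) 2020 Subject Classification:} 49Q05, 53A10, 35R35, 49J45.

\section{Introduction}

Let $\Om\subset\R^2$ be a bounded open convex set and let $n\ge1$. Distinct points $p_1,q_1,\dots,p_n,q_n$, in cyclic order, divide $\partial\Om$ into open arcs $\partial^D_i\Om$ (from $p_i$ to $q_i$) and $\partial^0_i\Om$ (from $q_i$ to $p_{i+1}$, with $p_{n+1}:=p_1$). Their unions are denoted by $\partial^D\Om$ and $\partial^0\Om$. A \emph{datum} is a nonnegative function $\varphi\in L^1(\partial\Om)$ vanishing on $\partial^0\Om$. We think of its graph over $\partial^D\Om$ as a system of $n$ wires, and we seek the graph of least area which hangs from the wires and has the rest of its boundary free on the horizontal plane. The model case is that of two parallel half-circles, where the solution is half of a catenoid or a pair of vertical half-discs, according to their distance.

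This problem was formulated by Bellettini, Marziani and Scala \cite{BMS}. We use the following extension of their framework. A connected component of an open set $O\subset\Om$ is \emph{attached} if it contains $\Om\cap B_r(x)$ for some $x\in\partial^0\Om$ and $r>0$; otherwise it is an \emph{island}. For an integer $g\ge0$ let
\[
\W_g:=\{(O,\psi): O\subset\Om\text{ open with at most $g$ islands},\ \psi\in BV(\Om),\ \psi=0\text{ a.e. in }O\},
\]
and, denoting by $\A$ the relaxed area,
\begin{equation}\label{eq:F}
\F(O,\psi)=\F_\varphi(O,\psi):=\A(\psi;\Om)-|O|+\int_{\partial\Om}|\psi-\varphi|\,d\Hs^1 .
\end{equation}
The problem of \cite{BMS} is the case $g=0$; see Remark \ref{rem:BMS}. Our first result is the following.

\begin{theorem}\label{thm:main}
For every datum and every $g\ge0$, $\F$ has a minimizer in $\W_g$. Let $(O,\psi)$ be any minimizer, and set $E:=\overline O$ and $U:=\Om\setminus E$. Then:
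\begin{enumerate}[label=$(\arabic*)$]
\item $E$ contains $\partial^0\Om$ and is the union of at most $n+g$ disjoint compact convex sets with nonempty interior. Moreover $|E\setminus O|=0$.
\item $\psi\in W^{1,1}(\Om)\cap C^0(\Om)$ vanishes on $E\cap\Om$, and is positive and analytic in $U$.
\item $\Om\cap\partial E$ consists of analytic curves with nowhere vanishing curvature. The set $\{(x,\pm\psi(x)):x\in\Om\cap\overline U\}$ is an embedded analytic minimal surface, which meets the horizontal plane orthogonally.
\item If $\varphi$ is continuous and positive on an open arc $I$, then either $I\cap E=\emptyset$ and $\psi$ attains $\varphi$ continuously on $I$, or $I$ is a segment contained in $E$. The datum is also attained at every point where it is continuous and zero.
\end{enumerate}
\end{theorem}

In \cite[Theorem 1.1]{BMS}\footnote{We use the statements and the numbering of the arXiv version of January 2022.} one has $g=0$, and $\varphi$ is continuous, is positive on $\partial^D\Om$, and has a Lipschitz curve as graph. There, continuity of $\psi$ at the free boundary and smoothness of the free boundary are obtained for at least one minimizer. Bellettini, Elshorbagy and Scala \cite{BES} treat one specific datum on a rectangle, which arises from the relaxed area of the vortex map and vanishes on part of $\partial^D\Om$. They prove regularity of all minimizers in a class with symmetric convex free boundary. Theorem \ref{thm:main} applies to every minimizer and to every datum, including that one.

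We turn to the parametric problem. We call $\varphi$ a \emph{Jordan datum} if it is continuous on $\partial\Om$ and positive on $\partial^D\Om$. In this case the graphs of $\varphi$ and $-\varphi$ over $\overline{\partial_i^D\Om}$ form a Jordan curve $\Gamma_i$, which need not be rectifiable. Set $\Gamma:=\Gamma_1\cup\dots\cup\Gamma_n$, and let $m_g(\Gamma)$ be the infimum of the areas of orientable surfaces of total genus at most $g$ spanning $\Gamma$. For $n=1,2$, regular minimizers of $\F$ are identified in \cite{BMS} with halves of least area discs or of the annuli of Meeks and Yau \cite{MY}. The case $n>2$ is left open there. We settle it, in every genus.

\begin{theorem}\label{thm:equiv-intro}
For every $n\ge1$, $g\ge0$ and every Jordan datum,
\[
2\min_{\W_g}\F=m_g(\Gamma).
\]
Reflection across the horizontal plane gives a one-to-one correspondence between the minimizers of $\F$ in $\W_g$ and the least area surfaces of genus at most $g$ spanning $\Gamma$.
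\end{theorem}

The precise statement is Theorem \ref{thm:equiv}. The bound on the genus is necessary: for all $n$ and $g$, the ratio $m_g(\Gamma)/m_{g+1}(\Gamma)$ can be arbitrarily large (Section \ref{sec:example}). Thus, already for $n=1$, the problem of \cite{BMS} differs from the Plateau problem with unrestricted topology.

Both theorems rest on a description of all minimal surfaces spanning $\Gamma$, stated in full in Theorem \ref{thm:rigid}.

\begin{theorem}\label{thm:rigid-intro}
Let $\varphi$ be a Jordan datum. Every compact branched minimal surface spanning $\Gamma$, of any topological type and not necessarily minimizing, is embedded and orientable. Apart from flat vertical discs, it is the double of a minimal graph over the complement of finitely many disjoint convex sets. Its genus is the number of these sets which do not meet $\partial\Om$.
\end{theorem}

This is an analogue, for curves with two-to-one projection, of Rad\'o's theorem on curves with one-to-one convex projection, which Meeks \cite{Meeks} extended to all topological types. The closest earlier result is due to Schoen \cite{Schoen}. He obtains symmetry and the graph property by moving planes, for immersed hypersurfaces with $C^2$ boundary whose upper half has locally bounded slope. That argument uses the tangent plane at the boundary, which is not available here.

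Instead, we pair consecutive sheets of the surface and prove a flux inequality. The pairing is suggested by Brock's continuous Steiner symmetrization \cite{Brock}, and the flux is the one used in classical uniqueness proofs for minimal graphs \cite{JS}. From \cite{BMS} we take two ideas: convexifying the contact set, and comparing a minimizer locally with a least area disc.

The paper is organized as follows. Section \ref{sec:prel} fixes the setting and lists the known results we use. Section \ref{sec:exist} proves existence of minimizers and convexity of their contact sets. Section \ref{sec:rigid}, which is independent of it, proves Theorem \ref{thm:rigid-intro}. Section \ref{sec:reg} completes the proof of Theorem \ref{thm:main}. Section \ref{sec:comp} contains the proof of Theorem \ref{thm:equiv-intro} and the example.

\section{Preliminaries}\label{sec:prel}

Points of $\R^3$ are written $(x,t)$, with $x\in\R^2$. The open unit disc is $B$, and $\dd(x):={\rm dist}(x,\partial\Om)$.

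\subsection{The area functional on $BV$}

For $G\subset\R^2$ open and $\psi\in BV(G)$, we have $\A(\psi;G):=\int_G\sqrt{1+|\nabla\psi|^2}\,dx+|D^s\psi|(G)$. For traces and slicing we refer to \cite{AFP}. Let $G$ be a bounded Lipschitz domain, $\phi\in L^1(\partial G)$, and $\mathcal J(\psi):=\A(\psi;G)+\int_{\partial G}|\psi-\phi|\,d\Hs^1$. We use the following facts.
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} The functionals $\mathcal J$ and $|D\psi|(G)+\int_{\partial G}|\psi-\phi|\,d\Hs^1$ are $L^1$-lower semicontinuous, with $L^1$-compact sublevels. Moreover $\mathcal J(\min\{\psi,\zeta\})+\mathcal J(\max\{\psi,\zeta\})\le\mathcal J(\psi)+\mathcal J(\zeta)$ \cite[Chapters 14, 15]{Giusti}.
\item\label{A2} A local minimizer of $\A$ is an analytic solution of the minimal surface equation \cite[Theorem 14.13]{Giusti}.
\item\label{A3} If $G$ is convex and $\phi$ is continuous at $x_0$, every minimizer of $\mathcal J$ tends to $\phi(x_0)$ at $x_0$ \cite[Theorem 15.9]{Giusti}.
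\item\label{A4} If $\phi$ is Lipschitz, every $\psi\in BV(G)$ is the $L^1$-limit of Lipschitz functions $\psi_k$ with $\psi_k=\phi$ on $\partial G$ and $\A(\psi_k;G)\to\mathcal J(\psi)$ \cite[Appendix B]{Bil}.
\end{enumerate}

\subsection{Parametric surfaces}

Let $\Gamma$ be a union of disjoint Jordan curves $\Gamma_1,\dots,\Gamma_n$. A \emph{surface spanning} $\Gamma$ is a pair $(M,\Phi)$ as follows. The compact smooth surface $M$ may be disconnected or nonorientable, has no closed components, and has $n$ boundary circles $C_i$. The map $\Phi\in H^1(M;\R^3)\cap C^0(M;\R^3)$ parametrizes $\Gamma_i$ weakly monotonically on $C_i$. We write $\Area(\Phi):=\int_M\Jac\Phi$ and $\Dir(\Phi):=\frac12\int_M|\nabla\Phi|^2$. The genus of $M$ is the sum of the genera of its components, and
\[
m_g(\Gamma):=\inf\{\Area(\Phi):(M,\Phi)\text{ spans }\Gamma,\ M\text{ orientable of genus at most }g\}.
\]
We call $(M,\Phi)$ a \emph{minimal surface} if, for some Riemannian metric on $M$, $\Phi$ is harmonic and weakly conformal in the interior $M^\circ$. A \emph{Douglas solution} for $m_g(\Gamma)$ is a minimal surface which is admissible for this infimum and attains it. Conformal coordinates are denoted by $w=s+iy$. The following facts are classical; see \cite[Chapters 3, 4]{DHS}.
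\begin{enumerate}[label=(M\arabic*)]
\item\label{M1} A minimal surface is injective on $\partial M$. Near an interior point, in a suitable coordinate,
\[
\Phi(w)=\Phi(0)+{\rm Re}(w^m)\,e+{\rm Im}(w^m)\,e'+O(|w|^{m+1}),
\]
where $e,e'$ is any orthonormal basis of the limit tangent plane. Branch points ($m\ge2$) are isolated, and the Gauss map is locally meromorphic, also across them.
\item\label{M2} If $\Gamma$ is rectifiable, there is a Douglas solution for $m_g(\Gamma)$. This goes back to \cite{Douglas,Jost}. For this form, which allows disconnected surfaces and needs no Douglas condition, see \cite[Theorems 1.3 and 1.4]{FW}.
\item\label{M3} If $\Psi:\overline B\to\R^3$ is Lipschitz and $\eps>0$, there is a quasiconformal homeomorphism $h$ of $\overline B$ with $\Dir(\Psi\circ h)\le\Area(\Psi)+\eps$ (Morrey's lemma \cite{Morrey}).
\item\label{M4} Let Jordan curves $\Gamma^j$ converge in the sense of Fr\'echet to a Jordan curve $\Gamma^*$, and let $(\overline B,\Phi_j)$ span $\Gamma^j$, with bounded Dirichlet integrals. After composition with conformal automorphisms of $B$, a subsequence of the boundary values converges uniformly to a weakly monotone parametrization of $\Gamma^*$ \cite[Section 4.3]{DHS}.
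\end{enumerate}

\subsection{Setting of the problem}

We set
\[
\V(\psi):=|D\psi|(\Om)+\int_{\partial\Om}|\psi-\varphi|\,d\Hs^1 .
\]
If $(O,\psi)\in\W_g$, then $\nabla\psi=0$ a.e. in $O$, and hence
\begin{equation}\label{eq:split}
\F(O,\psi)=\V(\psi)+\int_{\Om\setminus O}\big(\sqrt{1+|\nabla\psi|^2}-|\nabla\psi|\big)\,dx .
\end{equation}
The last integrand is strictly positive.

A \emph{convex configuration} is a finite union $E\supset\partial^0\Om$ of disjoint compact convex subsets of $\overline\Om$, each of which has nonempty interior or is a straight arc $\overline{\partial^0_i\Om}$. Note that if a convex set $K\subset\overline\Om$ with nonempty interior contains some $\partial^0_i\Om$, then $\inte K$ is attached.

\begin{remark}\label{rem:BMS}
The class $\W$ of \cite{BMS} consists of pairs $(\sigma,\psi)$. Here $\sigma_i$ is an injective Lipschitz curve in $\overline\Om$ from $q_i$ to $p_{i+1}$, the closed regions $E(\sigma_i)$ between $\sigma_i$ and $\partial_i^0\Om$ have disjoint interiors, and $\psi\in BV(\Om)$ vanishes a.e. on their union $E(\sigma)$. Each component of $\inte E(\sigma_i)$ is bounded by a subarc of $\sigma_i$ and a subarc of $\partial^0_i\Om$, so it is attached. Taking $O:=\bigcup_i\inte E(\sigma_i)$ maps $\W$ into $\W_0$ and preserves the energy.

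Conversely, let $E$ be the contact set of a minimizer in $\W_0$, as in Theorem \ref{thm:main}, and let $K$ be one of its components. Among the arcs $\partial^0_i\Om\subset K$ select one, $\partial^0_{i_0}\Om$, not straight if possible. For the others let $\sigma_i$ be the chord. Removing their caps from $K$ leaves a convex set with nonempty interior; let $\sigma_{i_0}$ run along its boundary minus $\partial^0_{i_0}\Om$. Then $E=E(\sigma)$. Hence $\W$ and $\W_0$ have the same minimum, and the same minimizing pairs $(E,\psi)$.
\end{remark}

\begin{definition}[\textbf{Classical solutions}]\label{def:classical}
Let $\varphi$ be a Jordan datum. A pair $(E,\psi)$ is a classical solution if, with $U:=\Om\setminus E$:
\begin{enumerate}[label=$(\alph*)$]
\item $E$ is a convex configuration whose components have nonempty interior, and each $\partial^D_i\Om$ is either disjoint from $E$ or a segment contained in $E$;
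\item $\psi\in W^{1,1}(\Om)\cap C^0(\Om)$ is zero on $E\cap\Om$, is a positive solution of the minimal surface equation in $U$, and attains $\varphi$ continuously on $\partial U\cap\partial\Om$;
\item $\{(x,\pm\psi(x)):x\in\Om\cap\overline U\}$ is an embedded analytic minimal surface.
\end{enumerate}
Its double $S(E,\psi)$ is the union of $\{(x,\pm\psi(x)):x\in\overline U\}$ and of the flat discs
\[
\Delta_i:=\{(x,t):x\in\overline{\partial^D_i\Om},\ |t|\le\varphi(x)\}
\]
for those $i$ such that $\partial^D_i\Om\subset E$.
\end{definition}

By $(a)$, a component of $E$ which meets $\partial\Om$ contains some $\partial^0_i\Om$. So the islands of $\inte E$ correspond to the components of $E$ contained in $\Om$.

\section{Existence of minimizers of $\F$ in $\W_g$}\label{sec:exist}

In this section $\varphi$ is any datum. We prove the following.

\begin{theorem}[\textbf{Existence and convexity}]\label{thm:exist}
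$\F$ has a minimizer in $\W_g$. For every minimizer $(O,\psi)$, setting $E:=\overline O$ and $U:=\Om\setminus E$, we have:
\begin{enumerate}[label=$(\roman*)$]
\item $E$ is a convex configuration, all its components have nonempty interior, at most $g$ of them are disjoint from $\partial^0\Om$, and $|E\setminus O|=0$;
\item $\psi$ is a positive analytic solution of the minimal surface equation in $U$;
\item if $\varphi$ is continuous at $x_0\in\partial\Om$, and either $x_0\notin E$ or $\varphi(x_0)=0$, then $\psi(x)\to\varphi(x_0)$ as $x\to x_0$.
\end{enumerate}
\end{theorem}

We need two lemmas, which adapt the reduction of energy of \cite[Section 4]{BMS}.

\begin{lemma}[\textbf{Convexifying one region}]\label{lem:hull}
If $G\subset\Om$ is open and connected, and $\psi\in BV(\Om)$ vanishes a.e. in $G$, then $\V(\psi\chi_{\Om\setminus\conv G})\le\V(\psi)$.
\end{lemma}

\begin{proof}
By exhaustion and \ref{A1}, we may replace $\conv G$ by a nondegenerate polygon $Q=\conv P$, where $P\subset G$ is a connected finite union of segments.

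Let $x\in\partial Q\setminus P$. The endpoints of the edge containing $x$ belong to the connected set $P$, so the inner normal ray from $x$ meets $P$. Let $I_x\subset\inte Q$ be the open segment from $x$ to the first such point. Segments issuing from different edges are disjoint: otherwise they would form an arc in $Q\setminus P$ separating two vertices of $Q$.

The function $\psi$ vanishes near the far end of each $I_x$, and near $P\cap\partial Q$. Slicing orthogonally to each edge and summing, we find that the inner trace satisfies $\int_{\partial Q}|\psi^{\rm in}|\,d\Hs^1\le|D\psi|(\inte Q)$. Hence the outer trace satisfies $\int_{\partial Q}|\psi^{\rm out}|\,d\Hs^1\le|D\psi|(Q)$, which is the assertion.
\end{proof}

\begin{lemma}[\textbf{Reduction to convex configurations}]\label{lem:config}
Let $(O,\psi)\in\W_g$. There is a convex configuration $E\supset O$, with at most $g$ components disjoint from $\partial^0\Om$, such that $\F(\inte E,\psi\chi_{\Om\setminus E})\le\F(O,\psi)$. The inequality is strict if $|E\setminus O|>0$.
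\end{lemma}

\begin{proof}
By \eqref{eq:split} it suffices to achieve $\V(\psi\chi_{\Om\setminus E})\le\V(\psi)$. The set $A:=\overline O\cup\overline{\partial^0\Om}$ is the union of at most $n+g$ compact connected sets $A_l$. These are the closures of the islands and, for each $i$, the closure of the union of $\partial^0_i\Om$ with the components attached to it.

Assume $0\in\Om$. Let $N_k$ be the union of the collar $\{\lambda x:x\in\partial^0\Om,\ \lambda_k<\lambda<1\}$ and of finitely many sets $\Om\cap B_r(y)$, with one centre $y$ in each nonempty $A_l\cap A_{l'}$. We can choose $\lambda_k\uparrow1$, and radii tending to $0$, so that
\[
\limsup_k\V(\psi\chi_{\Om\setminus N_k})\le\V(\psi).
\]
For the collar, this follows from the $L^1$-continuity of traces under dilation, since $\V(\psi)$ already contains the term $\int_{\partial^0\Om}|\psi|$. For the discs, $\psi\in L^2(\Om)$ gives $\int_{\Om\cap B_r(y)}|\psi|=o(r)$, and so $\liminf_{r\to0}\int_{\Om\cap\partial B_r(y)}|\psi|\,d\Hs^1=0$.

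Let $A'$ be a component of $A$. The parts of $O$ and of $N_k$ which correspond to $A'$ form a connected open set, whose convex hull converges to $\conv A'$. Lemma \ref{lem:hull} and \ref{A1} give $\V(\psi\chi_{\Om\setminus\conv A'})\le\V(\psi)$. The new function still vanishes in $O$, so we can treat all components of $A$ in turn.

If the resulting hulls are disjoint, their union is the required $E$. Otherwise their union has fewer components than $A$. We then repeat the construction, replacing $O$ by the union of the interiors of the hulls, which has at most $g$ islands. The process stops after finitely many rounds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
We argue in four steps.

\step{1}{Existence.} By Lemma \ref{lem:config} there is a minimizing sequence $(\inte E_k,\psi_k)$ with $E_k=K^k_1\cup\dots\cup K^k_{n+g}$. Here the $K^k_i$ are compact and convex, repetitions are allowed, and $K_i^k\supset\partial^0_i\Om$ for $i\le n$. Along a subsequence, $K^k_i\to K_i$ in the Hausdorff distance and $\psi_k\to\psi$ in $L^1$. Let $O:=\bigcup_i\inte K_i$. Then $\chi_{E_k}\to\chi_O$ in $L^1$, so $(O,\psi)\in\W_g$, and it is a minimizer by \ref{A1}.

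\step{2}{The equation and the boundary values.} Let $(O,\psi)$ be any minimizer. For the moment let $E$ be the set given by Lemma \ref{lem:config}, and $U:=\Om\setminus E$. Then $|E\setminus O|=0$, so $(\inte E,\psi)$ is also a minimizer. By \ref{A2}, $\psi$ is an analytic solution in $U$. Since $\varphi\ge0$,
\[
\F(O,\psi)\ge\F(O,\psi^+)+\A(\psi^-;\Om)-|\Om|+\int_{\partial\Om}\psi^-\,d\Hs^1,
\]
where $\psi^\pm$ are the positive and negative parts. Thus $\psi\ge0$.

If $x_0\notin E$, then $(iii)$ follows from \ref{A3}, applied in a small set $\Om\cap B_r(x_0)$. Suppose $\varphi(x_0)=0$, and let $\zeta\ge0$ minimize $\F(\emptyset,\cdot)$. As $(O,\min\{\psi,\zeta\})\in\W_g$, the inequality in \ref{A1} shows that $\max\{\psi,\zeta\}$ also minimizes $\F(\emptyset,\cdot)$. By \ref{A3} it tends to $0$ at $x_0$, and so does $\psi$.

\step{3}{No component of $E$ is a segment.} Otherwise, in suitable coordinates, $U$ contains a half-disc $\{|x|<r,\ x_2>0\}$ whose diameter lies in $\partial^0\Om$. By Step 2, $\psi$ vanishes continuously on the diameter, so it is smooth up to it by odd reflection.

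Move the graph by $x\mapsto x+\eps\eta(x)e_2$, where $\eps>0$ and $\eta\ge0$ is a radially nonincreasing cut-off function. Add the uncovered region, which is attached, to $\inte E$. By the first variation formula, the derivative of the energy at $\eps=0$ is
\[
-\int_{\{x_2=0\}}\frac{\eta}{\sqrt{1+|\nabla\psi|^2}}\,dx_1<0,
\]
a contradiction. It follows that $E=\overline O$, and $(i)$ is proved.

\step{4}{Positivity.} If $\psi$ vanishes at a point of $U$, then it vanishes on a component $U_1$ of $U$, by the strong maximum principle. This component borders some component of $E$ along an arc in $\Om$. Then $\inte(E\cup U_1)$ has at most $g$ islands and larger measure than $O$, contradicting minimality.
\end{proof}

From now on we normalize minimizers by $O=\inte E$.

\section{Minimal surfaces spanning $\Gamma$}\label{sec:rigid}

In this section $\varphi$ is a Jordan datum, and no surface is assumed to minimize area.

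\begin{theorem}[\textbf{Structure of minimal surfaces}]\label{thm:rigid}
Let $(M,\Phi)$ be a minimal surface spanning $\Gamma$. Then $\Phi$ is injective, has no interior branch points, and $\Phi(M)=S(E,\psi)$ for a classical solution $(E,\psi)$. Conversely, every classical solution arises in this way. Moreover $M$ is orientable, its genus is the number of islands of $\inte E$, and
\[
\Area(\Phi)=2\F(\inte E,\psi).
\]
\end{theorem}

\subsection{Doubling a classical solution}

\begin{lemma}\label{lem:double}
Let $(E,\psi)$ be a classical solution. Then $S:=S(E,\psi)$ is a compact orientable topological surface with boundary $\Gamma$. Its genus is the number of islands of $\inte E$, and $\Hs^2(S)=2\F(\inte E,\psi)$. Moreover $S$ is the image of a minimal surface spanning $\Gamma$ which is a homeomorphism onto $S$.
\end{lemma}

\begin{proof}
The formula for the area is immediate, since the boundary term of $\F$ is half the area of the flat discs. By Definition \ref{def:classical}$(a)$, $\overline U$ is a compact planar surface. The outer boundary of one of its components consists of $k\ge1$ Dirichlet arcs alternating with $k$ free arcs. Its holes, say $h$ in number, are islands, and each island is a hole of exactly one component. The double of the component along its free boundary is orientable, with $k$ boundary circles and Euler characteristic $2(1-h)-k$. So it has genus $h$.

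The Riemann surface $S\setminus\Gamma$ has $n$ annular ends, and its inclusion $\Phi$ in $\R^3$ is bounded, conformal and harmonic, with finite Dirichlet integral. No end is conformally a punctured disc, because $\Phi$ has no limit along an end. Hence $S\setminus\Gamma$ is conformally the interior of a compact bordered surface $M$.

Let $a\in\partial M$. By the Courant--Lebesgue lemma there are half-discs $V_k$ shrinking to $a$ whose bounding semicircles have images of length tending to $0$. Along a subsequence, these crosscuts of $S$ converge to a point $P\in\Gamma$. Let $W$ be a small half-disc neighbourhood of $P$ in $S$. For large $k$, one of the two sides of the crosscut lies in $W$. This side is $\Phi(V_k)$, since the other one contains a fixed point outside $W$. So $\Phi$ has a limit at $a$, and it extends continuously to $M$.

The preimage of any $P\in\Gamma$ is the decreasing intersection of the connected compact sets $\overline{\Phi^{-1}(W\setminus\Gamma)}$, so it is connected. Thus the boundary values are weakly monotone, and injective by \ref{M1}.
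\end{proof}

\subsection{Preliminary lemmas on the projection}

We now fix a minimal surface $(M,\Phi)$ spanning $\Gamma$, and write $\Phi=(X,z)$. By the maximum principle, $X(M)\subset\overline\Om$.

\begin{lemma}[\textbf{Flat components}]\label{lem:flat}
If $X$ sends an interior point of a component $M_1$ to $\partial\Om$, then $\Phi$ is a conformal homeomorphism of $M_1$ onto some $\Delta_i$, with $\partial^D_i\Om$ a segment.
\end{lemma}

\begin{proof}
By the strong maximum principle, $\Phi(M_1)$ lies in a vertical plane supporting $\Om\times\R$. So the Dirichlet arcs corresponding to $\partial M_1$ are segments. As a map into this plane, $\Phi$ is holomorphic for a suitable orientation of $M_1$.

Hence $\Phi(M_1^\circ)$ is a bounded connected open set with boundary in $\Phi(\partial M_1)$. It cannot meet the complement of the corresponding disjoint discs $\Delta_i$, which is connected and unbounded. It therefore lies in one $\Delta_i$, and $\partial M_1=C_i$. The argument principle shows that $\Phi$ has degree one.
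\end{proof}

We discard the flat components and keep the notation $M$ for the rest. Then $X:M^\circ\to\Om$ is proper and real analytic. No remaining component is planar, because a plane containing some $\Gamma_i$ is vertical and supports $\Om\times\R$.

In a conformal chart let $J:=X_s\wedge X_y$. The critical set $\{J=0\}$ of $X$ consists of the branch points and of the points with vertical tangent plane. It is an analytic set of dimension at most one.

We call a critical point a \emph{fold} if $\nabla J\cdot\nabla z\ne0$ there. At a fold, after a rotation about the vertical axis, the surface is a graph $x_2=f(x_1,t)$ with $\nabla f=0$ and $f_{tt}>0$ at the point. It has two sheets over one side of the curve $x_2=\kappa(x_1):=\min_tf(x_1,t)$, and none over the other. Since $f_{11}=-f_{tt}$ at the point,
\begin{equation}\label{eq:fold}
\kappa''=f_{11}-f_{1t}^2/f_{tt}<0 .
\end{equation}
So the uncovered side is locally strictly convex.

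The other critical points form the analytic set $\{J=\nabla J\cdot\nabla z=0\}$. Along an arc of this set, except at isolated points, both $\Phi$ and the Gauss map are immersions. Hence $\nabla J\ne0$, and the arc is tangent to $\nabla z$, which spans $\ker dX$. Thus $X$ is constant on the arc. We conclude:
\begin{enumerate}[label=(C)]
\item\label{C} Outside a locally finite subset of $\Om$, all preimages under $X$ are regular points or folds. By \eqref{eq:fold}, each line contains at most countably many critical values.
\end{enumerate}

The next lemma takes the place of boundary regularity. Its proof localizes the computation behind the Rad\'o--Kneser--Choquet theorem.

\begin{lemma}[\textbf{The Jacobian at the boundary}]\label{lem:bdry}
Let $a\in\partial M$. Take a conformal chart onto $V=\{|w|\le1,\ y\ge0\}$ with $a=0$, such that $X(s,0)$ runs counterclockwise. Then, in a neighbourhood of $0$, we have $\dd(X)\ge cy$ for some $c>0$, and $J^-:=\max\{-J,0\}$ tends to $0$ uniformly as $y\to0$, provided, for the latter assertion, that $X(a)\in\partial^D\Om$. For the former assertion the direction of $X(s,0)$ is irrelevant, and $a$ is arbitrary.
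\end{lemma}

\begin{proof}
Since $\dd$ is concave on $\overline\Om$, the function $\dd(X)$ is superharmonic and positive in $M^\circ$. Hopf's lemma gives the first assertion.

Let $X(a)\in\partial^D\Om$. After shrinking the chart, $X(r,0)$, $|r|\le1$, describes injectively an arc of $\partial\Om$ with total turning less than $\pi$. Write $dX(r,0)=\tau(r)\,d\lambda(r)$, with $\lambda$ a positive measure and $\tau$ a unit tangent. By convexity,
\begin{equation}\label{eq:tau}
\tau(r)\wedge\tau(r')\ge0\quad(r\le r'),\qquad \tau(r)\wedge(x-X(r,0))\ge\dd(x)\quad(x\in\overline\Om).
\end{equation}
For small $\rho>0$ consider the function equal to $X(\cdot,0)$ on $[-\rho,\rho]$, extended continuously by constants to $\R$. Let $X^0$ be its Poisson integral in the half-plane, and $X^1:=X-X^0$. Then
\[
X^0_s=\frac1\pi\int_{-\rho}^{\rho}\frac{y\,\tau(r)}{|w-r|^2}\,d\lambda(r),\qquad
X^0_y=\frac1\pi\int_{-\rho}^{\rho}\frac{(r-s)\,\tau(r)}{|w-r|^2}\,d\lambda(r),
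\]
and therefore
\[
X^0_s\wedge X^0_y=\frac y{\pi^2}\iint_{-\rho\le r<r'\le\rho}\frac{(r'-r)\,\tau(r)\wedge\tau(r')}{|w-r|^2|w-r'|^2}\,d\lambda(r)\,d\lambda(r')\ge0 .
\]
The map $X^1$ vanishes on $[-\rho,\rho]$, so it is smooth near $0$ and $X^1_s=O(y)$ there.

For $|r|\le\rho$ consider the harmonic function $\tau(r)\wedge X^1$. By \eqref{eq:tau}, it is nonnegative on the diameter of $V$. On the semicircle it is at least $\dd(X)-o(1)$ as $\rho\to0$, uniformly in $r$. Compare it with the harmonic function having these lower bounds as boundary values. For a fixed small $\rho$ we obtain $\tau(r)\wedge X^1_y(0)\ge c'>0$ for all $|r|\le\rho$. Hence $X^0_s\wedge X^1_y\ge0$ near $0$, and there
\[
J=X^0_s\wedge X^0_y+X^0_s\wedge X^1_y+X^1_s\wedge X_y\ge-Cy|\nabla X| .
\]
Finally $y|\nabla X|\to0$ uniformly, by the interior gradient estimate and the uniform continuity of $X$.
\end{proof}

\subsection{A flux inequality}

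A regular value $x\in\Om$ of $X$ has a finite number $N(x)$ of preimages. This number is even, since $X$ is proper and omits the points near $\partial^0\Om$. Let $u_1(x)\ge\dots\ge u_N(x)$ be their heights, and set
\[
Y_l:=\frac{\nabla u_l}{\sqrt{1+|\nabla u_l|^2}},\qquad v_k:=u_{2k-1}+u_{2k}.
\]
Given a nondecreasing $\eta\in C^1(\R)$, we define, a.e. in $\Om$,
\[
Z:=\sum_{k=1}^{N/2}\eta(v_k)(Y_{2k-1}+Y_{2k}),\qquad
\Theta:=\sum_{k=1}^{N/2}\eta'(v_k)\,\nabla v_k\cdot(Y_{2k-1}+Y_{2k}).
\]
The map $p\mapsto p/\sqrt{1+|p|^2}$ is odd and strictly monotone. Hence each term of $\Theta$ is nonnegative, and it vanishes only if $\eta'(v_k)\nabla v_k=0$.

\begin{lemma}[\textbf{Flux inequality}]\label{lem:flux}
$Z$ is locally bounded, and for every nonnegative Lipschitz function $\chi$ with compact support in $\Om$,
\[
\int_\Om\chi\,\Theta\,dx\le-\int_\Om Z\cdot\nabla\chi\,dx .
\]
\end{lemma}

\begin{proof}
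On a compact polygon in $\Om$, the set of critical values and the functions $u_l$ are subanalytic. By analytic cell decomposition \cite[Section 4]{DM}, the polygon is a finite disjoint union of vertices, analytic edges and open cells, such that each cell consists of regular values and the $u_l$ are analytic on it. By \ref{C} we may assume that all preimages of points of the edges are regular points or folds.

In particular $Z$ is bounded on the polygon. In each cell the $u_l$ solve the minimal surface equation, so ${\rm div}\,Z=\Theta\ge0$. Also, $Z$ extends continuously to each edge from either side, because $Y_l$ is, up to sign, the horizontal part of the unit normal. Cutting off $\chi$ within distance $r$ of the vertices produces an error $O(r)$. By the divergence theorem, it thus suffices to prove that
\begin{equation}\label{eq:jump}
(Z^+-Z^-)\cdot\nu\ge0
\end{equation}
at almost every point $x$ of an edge, where the unit normal $\nu$ points to the side $+$. Excluding a discrete set, we may suppose that two regular sheets with the same height at $x$ agree along the edge near $x$.

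To a list $L=((h_1,b_1),\dots,(h_{2m},b_{2m}))$, with $h_1\ge\dots\ge h_{2m}$ and $|b_l|\le1$, we associate
\[
Q(L):=\sum_{k=1}^m\eta(h_{2k-1}+h_{2k})(b_{2k-1}+b_{2k}).
\]
Neither of the following operations decreases $Q$.
\begin{enumerate}[label=(\alph*)]
\item Inserting two consecutive entries $(h,1),(h,-1)$ at a place compatible with the order. If they fall between two pairs, or at an end, $Q$ is unchanged. If they split a pair $(h',b'),(h'',b'')$, then $h'\ge h\ge h''$, and $Q$ changes by
\[
[\eta(h'+h)-\eta(h'+h'')](1+b')+[\eta(h'+h'')-\eta(h+h'')](1-b'')\ge0 .
\]
\item Sorting entries of equal height by decreasing $b$. Indeed, the coefficient of $b_l$ in $Q$ depends only on the heights, and is nonincreasing in $l$.
\end{enumerate}

Let $L^+$ be the list of the limits of $(u_l,Y_l\cdot\nu)$ at $x$ from the side $+$, so that $Z^+\cdot\nu=Q(L^+)$. Let $L^0$ be the corresponding list for the regular preimages of $x$ alone, with ties ordered arbitrarily.

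Each fold opening to the side $+$ contributes to $L^+$ two further entries $(h,1),(h,-1)$. Among sheets with the same limit height, a larger limit of $Y\cdot\nu$ means a larger slope in the direction $\nu$, and hence a higher sheet on the side $+$. For two regular sheets this uses the equality of their tangential derivatives. So $L^+$ is obtained from $L^0$ by (a) and (b), and $Z^+\cdot\nu\ge Q(L^0)$. The same argument with $-\nu$ gives $-Z^-\cdot\nu\ge-Q(L^0)$. Adding, we get \eqref{eq:jump}.
\end{proof}

\begin{lemma}[\textbf{Two opposite sheets}]\label{lem:two}
Every regular value of $X$ in $\Om$ has either no preimage, or exactly two, with opposite heights.
\end{lemma}

\begin{proof}
Fix $\delta>0$, and choose $\eta$ with $\eta=0$ on $(-\infty,\delta]$ and $\eta'>0$ on $(\delta,\infty)$.

\step{1}{The flux through $\partial\Om$ vanishes.} We claim that
\begin{equation}\label{eq:noflux}
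\int_{\{\dd<\eps\}}|Z|\,dx=o(\eps)\qquad\text{as }\eps\to0 .
\end{equation}
By compactness it is enough to work near a point $x_0\in\partial\Om$. If $x_0\notin X(M)$, or $\varphi(x_0)=0$, then $Z=0$ near $x_0$ by continuity of $\Phi$.

Otherwise $x_0$ has two preimages $a^\pm\in\partial M$, of heights $\pm\varphi(x_0)$. For $x$ close to $x_0$, all preimages of $x$ are close to $a^+$ or to $a^-$. Only pairs with both members close to $a^+$ contribute to $Z(x)$.

Take the chart $V$ of Lemma \ref{lem:bdry} at $a^+$. The loop $X(\partial V)$ lies in $\overline\Om$ and passes near $x_0$ just once, along $\partial\Om$. Hence $X|_V$ has degree one at $x$. If $N^-(x)$ denotes the number of preimages in $V$ with $J<0$, there are $2N^-(x)+1$ preimages in $V$. They form at most $N^-(x)$ pairs, so $|Z(x)|\le CN^-(x)$. By the area formula and Lemma \ref{lem:bdry}, for suitable small $r,r'>0$,
\[
\int_{B_r(x_0)\cap\{\dd<\eps\}}|Z|\,dx\le C\int_{\{|w|<r',\ 0<y<\eps/c\}}J^-\,ds\,dy=o(\eps).
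\]
This proves \eqref{eq:noflux}. Lemma \ref{lem:flux}, with $\chi=\min\{1,(2\dd/\eps-1)^+\}$ and $\eps\to0$, now gives $\Theta=0$ a.e.

\step{2}{Conclusion.} Suppose that $v_k>\delta$ at some regular value. By Step 1, $v_k$ equals a constant $\gamma>0$ on an open set. Let $R_\gamma(x,t):=(x,\gamma-t)$. Then, for some component $M_1$, the interior $G$ of $\{a\in M_1^\circ:R_\gamma\Phi(a)\in\Phi(M)\}$ is nonempty.

The points $a$ such that $R_\gamma\Phi(a)$ is the image of a branch point form a closed discrete subset of $M_1^\circ$, whose complement is connected. In this complement $G$ is relatively closed. Indeed, near any other point of $\Om\times\R$, the set $\Phi(M)$ is a finite union of embedded analytic sheets, and hence the zero set of an analytic function. It follows that $R_\gamma\Phi(M_1)\subset\Phi(M)$. In particular $(p_i,\gamma)\in\Phi(M)$ for some $i$. This is false, as the only point of $\Phi(M)$ over $p_i$ is $(p_i,0)$.

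Since $\delta$ is arbitrary, all $v_k$ are nonpositive. Applying this to $(X,-z)$, we see that they are all zero. If $N\ge4$ on an open set, then $u_1=-u_2$, $u_3=-u_4$ and the ordering force $u_1=\dots=u_4=0$. This is impossible, because no component is planar.
\end{proof}

\subsection{Proof of Theorem \ref{thm:rigid}}

By Lemma \ref{lem:double}, only the first assertion remains to be proved. Lemma \ref{lem:two} describes the surface over regular values, and we have to examine the remaining points. Let $R(x,t):=(x,-t)$.

\step{1}{There is a conformal involution $\iota$ of $M$ with $\Phi\circ\iota=R\circ\Phi$.}
By Lemma \ref{lem:two}, $\Phi(M)$ is invariant under $R$, and $\Phi$ is injective on a dense open set. Let $P\subset M^\circ$ be the closed discrete set of points $a$ such that $\Phi(a)$ or $R\Phi(a)$ is the image of a branch point.

For $a\in M^\circ\setminus P$, the mirror image of the sheet through $a$ coincides with one of the finitely many analytic sheets through $R\Phi(a)$. By generic injectivity, it coincides with only one. This defines a conformal involution of $M^\circ\setminus P$. It extends continuously to $P$, since the fibres of $\Phi$ are finite, and to $\partial M$ by \ref{M1}. By removal of singularities and Schwarz reflection, it is conformal on all of $M$.

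As $z$ vanishes on no open set, $\iota$ is nowhere locally the identity. So near a fixed point it has the form $w\mapsto-\bar w$ or $w\mapsto-w$ in a suitable chart. On $\partial M$ only the first form can occur. We denote by $F$ the union of the fixed curves, a compact one-dimensional manifold.

\step{2}{The fibres of $X$ are finite.}
Otherwise, for some $x\in\Om$, the non-isolated points of the compact analytic set $X^{-1}(x)$ form a nonempty finite union of arcs. Let $a$ maximize $z$ on this union. By symmetry, and since $z$ is not constant on any of the arcs, $z(a)>0$.

Along an arc ending at $a$ the tangent plane is vertical, and it is not constant. So we can pick on the arc a point $b\ne a$, with $z(b)>0$, where $\Phi$ and the Gauss map are immersions, and where the tangent plane $\Pi$ differs from the limit tangent plane at $a$. Let $\ell\subset\R^2$ be the line under $\Pi$.

Near $b$, the plane $\Pi$ cuts the surface along a vertical segment and along a curve orthogonal to it. This curve projects onto a neighbourhood of $x$ in $\ell$. At $a$ we use \ref{M1} with $e=e_3$. It shows that $\Phi^{-1}(\Pi)$ contains an arc issuing from $a$, tangent to the positive real axis, on which $z>z(a)$. By the choice of $a$, this arc projects onto a nondegenerate segment of $\ell$ containing $x$. By \ref{C}, some regular value then has two preimages of positive height, contradicting Lemma \ref{lem:two}.

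\step{3}{The critical points of $X$.}
Let $a\in M^\circ$, let $\ell$ be a nonconstant affine function vanishing at $X(a)$, and let $k$ be the order of vanishing of the harmonic function $\ell\circ X$ at $a$. Its zero set near $a$ consists of $2k$ rays. By Step 2, $X$ maps each ray onto a nondegenerate segment of $\{\ell=0\}$ containing $X(a)$. At least $k$ of these segments overlap. By \ref{C} and Lemma \ref{lem:two}, $k\le2$. If $k=2$, there are pairs $b,\iota(b)$ arbitrarily close to $a$, and so $\iota(a)=a$. Hence every critical point of $X$ is fixed by $\iota$.

If $a\in F$, then $X_s=0$ along $F$, and the limit tangent plane at $a$ is vertical. For the function $\ell$ defining this plane we have $k>m$, with $m$ as in \ref{M1}. So $m=1$ and $k=2$. Thus $z_s\ne0$, and the surface is a graph $x_2=f(x_1,t)$, even in $t$, with nonzero trace-free Hessian at the point. Therefore $a$ is a fold.

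If $a$ is an isolated fixed point, then $X$ is even in $w$, so $k=2$ for all $\ell$. Thus $X$ is open at $a$. Moreover $a$ is a branch point, and the odd function $z$ vanishes there to order at least $3$.

It follows that the fibres of $X$ are exactly the orbits of $\iota$. This is clear over $\partial\Om$. Suppose that two interior points in different orbits have the same image $x$. Small neighbourhoods of them are mapped onto neighbourhoods of $x$ or, by \eqref{eq:fold}, onto sets which contain near $x$ the exterior of a disc with $x$ on its boundary. Two such sets share an open subset. This yields a regular value with two orbits as preimages, contradicting Lemma \ref{lem:two}.

\step{4}{Near the endpoints of $F$, $z$ vanishes only on $F$.}
These endpoints are the points of $\partial M$ where $z=0$. Use a half-disc chart in which $\iota(w)=-\bar w$ and $z(r,0)>0$ for $0<r\le1$. The Poisson integral of $z(\cdot,0)\chi_{(-1,1)}$ is
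\[
z^0(w)=\frac{4sy}\pi\int_0^1\frac{r\,z(r,0)}{|w-r|^2|w+r|^2}\,dr .
\]
Near $0$ the harmonic function $z-z^0$ vanishes on both axes, so it is $O(|sy|)$.

Suppose that $\int_0^1r^{-3}z(r,0)\,dr<\infty$. Then $|z_s(0,y)|\le Cy$. On the axis $s=0$ we have $X_s=0$ and $z_y=0$, so $|X_y|=|z_s|$ by conformality. This gives $\dd(X(0,y))\le Cy^2$, contradicting Lemma \ref{lem:bdry}. Hence the integral diverges. By Fatou's lemma $z^0/(sy)\to+\infty$ as $w\to0$, and so $z\ne0$ near $0$ for $s\ne0$.

\step{5}{The zero set of $z$ is $F$.}
By Steps 3 and 4, the set $\mathcal N:=\{z=0\}\setminus F$ is compact in $M^\circ$. Its image $X(\mathcal N)$ is homeomorphic to $\mathcal N/\iota$. This is a finite graph whose vertices have degree at least $2$; at an isolated fixed point the degree is at least $3$.

If $\mathcal N\ne\emptyset$, then $X(\mathcal N)$ contains a Jordan curve, which bounds a domain $G\subset\subset\Om$. The set $X^{-1}(G)$ is nonempty, because $X$ is open at the points of $\mathcal N$. It is relatively compact in $M^\circ$, and $z=0$ on its boundary. By the maximum principle $z$ vanishes on it, which is impossible. So $\mathcal N=\emptyset$; in particular there are no isolated fixed points.

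\step{6}{Conclusion.}
By Steps 3 and 5, $\Phi$ is injective and has no interior branch points. Moreover $X$ maps $\{z\ge0\}$ homeomorphically onto $X(M)$, and $M^\circ\cap\{z>0\}$ diffeomorphically onto an open set $U$. Let $\psi:=z\circ X^{-1}$ in $U$ and $\psi:=0$ elsewhere. This function is continuous in $\Om$, and it belongs to $W^{1,1}(\Om)$ because the area is finite.

The set $X(F)$ consists of finitely many disjoint closed curves and crosscuts of $\Om$, the latter with endpoints among the $p_i,q_i$. Each has $U$ on exactly one side. So $\Om\setminus X(M)$ has finitely many components, with disjoint closures. By \eqref{eq:fold} and the convexity of $\Om$, each component has a local supporting line at every boundary point. An open connected set with this property is convex, by Tietze's theorem \cite[Part IV]{Val}.

Let $E$ be the closure of $\Om\setminus X(M)$. It contains $\partial^0\Om$ and the segments under the flat components of Lemma \ref{lem:flat}, and it is disjoint from the other Dirichlet arcs. Thus $(E,\psi)$ is a classical solution, and its double is the image of the original surface.\qed

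\section{Regularity of minimizers}\label{sec:reg}

We return to an arbitrary datum. Together with Theorem \ref{thm:exist}, the next result proves Theorem \ref{thm:main}.

\begin{theorem}[\textbf{Regularity of every minimizer}]\label{thm:reg}
Let $(O,\psi)$ minimize $\F$ in $\W_g$. Then $\psi\in W^{1,1}(\Om)\cap C^0(\Om)$, and property $(3)$ of Theorem \ref{thm:main} holds. If $\varphi$ is continuous and positive on an open arc $I$ which meets $E$, then $I$ is a segment contained in $E$.
\end{theorem}

A priori $\psi$ may jump along $\partial E$, so that its generalized graph contains vertical walls. We show that, locally, the double of this generalized graph is itself a minimal disc. The argument is in the spirit of the theorem of Almgren and Simon \cite{AS} on limits of minimizing sequences of discs, but does not use it.

Let $K$ be a component of $E$ and $x_0\in\partial K$. We consider two cases:
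\begin{enumerate}[label=(\Roman*)]
\item $x_0\in\Om$;
\item $x_0\in\partial^D\Om$, and $\varphi$ is continuous and positive near $x_0$.
\end{enumerate}
Choose coordinates with $x_0=0$ and $(0,-b)\in\inte K$, $b>0$. For small $a>0$ we have $[-a,a]\times\{-b\}\subset\inte K$, and the upper boundary of $K$ over $[-a,a]$ is the graph of a concave Lipschitz function $\kappa$. In case (I), let $\omega$ be a small constant larger than $\max\kappa$. In case (II), let $\omega\ge\kappa$ be the function describing the upper boundary of $\Om$. Set
\[
D:=\{|x_1|<a,\ -b<x_2<\omega(x_1)\},\qquad \Lambda:=\partial D\cap\{x_2\ge\kappa(x_1)\}.
\]
We take the parameters so small that the convex set $\overline D$ meets no other component of $E$. In case (I) we also require $\overline D\subset\Om$; in case (II), that $\varphi$ is continuous and positive near $\overline D\cap\partial\Om$. Finally we choose $a$ so that the slices $\psi(\pm a,\cdot)$ have bounded variation.

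Define $\phi$ on $\partial D$ as $\varphi$ on $\partial\Om$, as $\psi$ on $U$, and as $0$ outside $\Lambda$. By Theorem \ref{thm:exist}, $\phi$ is continuous and positive in the relative interior of the arc $\Lambda$. It has finite limits at the two endpoints, which we take as its values there. Hence the region $\{(x,t):x\in\Lambda,\ |t|\le\phi(x)\}$ of $\partial D\times\R$ is bounded by a Jordan curve $\Gamma^*$, which may contain two vertical segments. We also set
\[
T:=\{(x,t):x\in U,\ |t|<\psi(x)\}.
\]

\begin{lemma}[\textbf{Local parametrization}]\label{lem:local}
There is a minimal surface $(\overline B,\Phi)$ spanning $\Gamma^*$ such that $(x_0,0)\in\Phi(B)$. In case {\rm(I)}, $\Phi(B)=\partial T\cap(D\times\R)$.
\end{lemma}

\begin{proof}
Let
\[
\mathcal E:=\A(\psi;D)-|K\cap D|+\int_{\partial D}|\psi-\phi|\,d\Hs^1 .
\]
For large $j$ choose a Lipschitz function $\phi_j$ on $\partial D$ as follows. On $\Lambda$ it is positive and within $1/j$ of $\phi$. It decreases linearly to $0$ along the two adjacent segments of length $1/j$, and it vanishes elsewhere. This is a Jordan datum for $D$, with one Dirichlet arc and with $\partial^0D\subset\inte K$. Its curve $\Gamma^j$ converges to $\Gamma^*$ in the sense of Fr\'echet, and $\phi_j\to\phi$ in $L^1(\partial D)$.

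\step{1}{$2\mathcal E\le m_0(\Gamma^j)+o(1)$.}
By \ref{M2} and Theorem \ref{thm:rigid}, applied in $D$, there is a classical solution $(E_j,\zeta_j)$ for $\phi_j$ with no islands and with energy $m_0(\Gamma^j)/2$. Replace $\psi$ by $\zeta_j$ in $D$, and replace $O$ by the open set $(O\setminus\overline D)\cup\partial^0D\cup\inte E_j$.

The set $\inte K\setminus\overline D$ is connected, is joined to $\inte E_j$ across $\partial^0D$, and is attached if $\inte K$ is. So the new pair belongs to $\W_g$. Minimality gives $\mathcal E\le m_0(\Gamma^j)/2+\|\phi_j-\phi\|_{L^1(\partial D)}$.

\step{2}{A minimizing sequence of discs.}
Let $D_j:=D\cap\{x_2>\kappa(x_1)-1/j\}$. Apply \ref{A4} in $D_j$, with boundary value $0$ on the lower side and $\phi_j$ elsewhere, and take positive parts. We obtain Lipschitz functions $\psi_j\ge0$ with these boundary values, such that
\[
\|\psi_j-\psi\|_{L^1(D_j)}\to0,\qquad \A(\psi_j;D_j)\le\mathcal E+o(1).
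\]
Gluing the graphs of $\pm\psi_j$ along the lower side gives a Lipschitz disc spanning $\Gamma^j$. Let $\mu_j$ be the sum of the area measures of the two graphs. By \ref{M3} and Step 1, the disc has a parametrization $\Phi_j$ on $\overline B$ such that
\begin{equation}\label{eq:chain}
m_0(\Gamma^j)\le\Area(\Phi_j)\le\Dir(\Phi_j)\le2\mathcal E+o(1)\le m_0(\Gamma^j)+o(1).
\end{equation}
By \ref{M4} we may assume that the boundary values converge uniformly. Their harmonic extensions $H_j$ then converge, uniformly on $\overline B$ and smoothly in $B$, to a harmonic map $\Phi$ spanning $\Gamma^*$.

\step{3}{Convergence of the area measures.}
Since $\Dir(H_j)\ge m_0(\Gamma^j)$, we deduce from \eqref{eq:chain} that
\[
\Dir(\Phi_j-H_j)=\Dir(\Phi_j)-\Dir(H_j)\to0 .
\]
Thus $\Phi_j\to\Phi$ in $H^1_{\rm loc}(B)$. As $\Dir(\Phi_j)-\Area(\Phi_j)\to0$, the map $\Phi$ is weakly conformal. Moreover $\Jac\Phi_j-\Jac H_j\to0$ in $L^1(B)$. Since $|\nabla H_j(w)|\le C/(1-|w|)$, Hardy's inequality gives
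\[
\int_B|\Phi_j-H_j|^2|\nabla H_j|^2\le C\Dir(\Phi_j-H_j)\to0 .
\]
Let $\xi\in C^1_c(\R^3\setminus\Gamma^*)$. For large $j$, the functions $\xi(H_j)$ are supported in a fixed compact subset of $B$. Using the Cauchy--Schwarz inequality, we get
\[
\int\xi\,d\mu_j=\int_B\xi(\Phi_j)\Jac\Phi_j=\int_B\xi(H_j)\Jac H_j+o(1)\longrightarrow\int_B\xi(\Phi)\Jac\Phi=:\int\xi\,d\mu .
\]
The support of $\mu$ in $\R^3\setminus\Gamma^*$ is $\Phi(B)\setminus\Gamma^*$, and its mass is at most $2\mathcal E$.

\step{4}{Conclusion.}
The sets $T_j:=\{(x,t):x\in D_j,\ |t|<\psi_j(x)\}$ converge to $T$ in $L^1(D\times\R)$, and $|D\chi_{T_j}|\le\mu_j$ in $D\times\R$. Hence $|D\chi_T|\le\mu$ there.

In case (I), $\Gamma^*$ does not lie in a vertical plane, so $\Phi(B)\subset D\times\R$ by the strong maximum principle. The perimeter of $T$ in $D\times\R$ is exactly $2\mathcal E$. Therefore $\mu=|D\chi_T|$ in $D\times\R$. The support of the latter measure is $\partial T$, because $T$ is open and its boundary points are limits of interior points of its complement. So $\Phi(B)=\partial T\cap(D\times\R)$, and this set contains $(x_0,0)$.

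In case (II), work in a ball about $(x_0,0)$ so small that $|t|<\phi_j(x)$ on its intersection with $\partial D\times\R$, for all large $j$. In this ball, the union of $T_j$ with the complement of $D\times\R$ has perimeter measure at most $\mu_j$. The limit set contains the complement of $D\times\R$ and is disjoint from $\inte K\times\R$. It therefore has positive perimeter in every neighbourhood of $(x_0,0)$. So this point belongs to the support of $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reg}]
We use the map $\Phi=(X,z)$ of Lemma \ref{lem:local}.

\step{1}{The Dirichlet boundary.}
Let $x_0\in I\cap K$, so that we are in case (II). An interior point of the disc is mapped to a vertical supporting plane of $\Om\times\R$. By the strong maximum principle, $\Gamma^*$ lies in this plane, and so $\Lambda$ is a segment. Its endpoints are in $K$, hence $\Lambda\subset K$. Thus $I\cap E$ is open and closed in $I$, and $I$ is straight near each of its points. This proves the last assertion of the theorem.

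\step{2}{$\partial T$ is an embedded minimal surface.}
Let $x_0\in\Om\cap\partial K$. On $\partial B$ the function $z$ vanishes at exactly two points, and has opposite signs on the two arcs between them. By Rad\'o's lemma \cite[Section 4.9]{DHS} and the maximum principle, $\beta:=B\cap\{z=0\}$ is a single open analytic arc, on which $\nabla z\ne0$. So $\Phi$ is an immersion near $\beta$.

By Lemma \ref{lem:local}, $X$ maps $\beta$ onto the open arc $D\cap\partial K$. This map is locally injective, hence injective. So $(x_0,0)$ has exactly one preimage in $\overline B$. Near $(x_0,0)$, therefore, $\partial T$ is an embedded analytic minimal surface transversal to the horizontal plane. It is symmetric, so it meets that plane orthogonally. In particular $\partial K$ is analytic near $x_0$.

\step{3}{Absence of walls.}
Let $\nu$ be the outer unit normal of $T$ near $(x_0,0)$, and $A$ the second fundamental form. The vertical sections of $T$ are centred intervals, so $\nu_3\ge0$ for $t>0$. Also $\nu_3$ does not vanish identically, since otherwise $\Phi$ would lie in a vertical plane. As $\Delta\nu_3=-|A|^2\nu_3\le0$ for $t>0$, the strong maximum principle and Hopf's lemma give
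\[
\nu_3>0\quad\text{for }t>0,\qquad \partial_{e_3}\nu_3(x_0,0)>0 .
\]
By minimality and orthogonality, the last number is the absolute curvature of $\partial K$ at $x_0$.

If $\limsup_{x\to x_0}\psi(x)>0$, then $\partial T$ contains a vertical segment issuing from $(x_0,0)$. This contradicts $\nu_3>0$. So $\psi$ is continuous and zero at $x_0$. The singular part of $D\psi$ is concentrated on $\Om\cap\partial E$, where $\psi$ has no jump; hence $\psi\in W^{1,1}(\Om)$. Finally, $\partial T\cap(\Om\times\R)$ is now the doubled graph in property $(3)$.
\end{proof}

\section{Comparison with the parametric Plateau problem: Arbitrary $n$}\label{sec:comp}

We can now give the precise form of Theorem \ref{thm:equiv-intro}.

\begin{theorem}[\textbf{The Plateau--Douglas problem}]\label{thm:equiv}
Let $\varphi$ be a Jordan datum, $n\ge1$ and $g\ge0$. Then $m_g(\Gamma)=2\min_{\W_g}\F$. Moreover:
\begin{enumerate}[label=$(\roman*)$]
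\item If $(O,\psi)$ minimizes $\F$ in $\W_g$, then $(\overline O,\psi)$ is a classical solution, and $S(\overline O,\psi)$ is the image of a Douglas solution for $m_g(\Gamma)$.
\item Conversely, every Douglas solution for $m_g(\Gamma)$ is an embedding, and its image is $S(\overline O,\psi)$ for a unique normalized minimizer $(O,\psi)$ of $\F$ in $\W_g$.
\end{enumerate}
\end{theorem}

\begin{remark}
The value $m_g(\Gamma)$ does not change if only connected surfaces of genus $g$ are allowed, since components can be joined, and handles added, by tubes of zero area. Nor does it change if each $\Gamma_i$ is oriented like the graph of $\varphi$, since $S(E,\psi)$ can be oriented so as to induce this orientation. Thus for $g=0$ and $n=1,2$ we recover the disc and annulus problems of \cite[Section 6]{BMS}. For general $n$, the parameter domain is a sphere with $n$ holes.
\end{remark}

\subsection{Proof of Theorem \ref{thm:equiv}}

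Since \ref{M2} requires rectifiable curves, we need an approximation lemma.

\begin{lemma}\label{lem:approx}
Let $\varphi'$ be a Lipschitz Jordan datum with $\|\varphi'-\varphi\|_\infty<\eps$, and let $\Gamma'$ be its curve. Then $m_g(\Gamma')\le m_g(\Gamma)+4\eps\,\Hs^1(\partial\Om)$.
\end{lemma}

\begin{proof}
Let $(M,\Phi)$ be admissible for $m_g(\Gamma)$, and fix $\delta>0$. Parametrize $\overline{\partial^D_i\Om}$ by arclength $\theta\in[0,L_i]$. This parametrization is $1$-Lipschitz and, by convexity, has a Lipschitz inverse. On $C_i\simeq\partial B$, the map $\Phi$ is then described by a pair $(\theta,t)\in H^{1/2}\cap C^0$, where $\theta$ has total variation $2L_i$.

The pair $(\theta,{\rm sign}(t)\varphi'(\theta))$ parametrizes $\Gamma_i'$ weakly monotonically. Approximating it, we find a Lipschitz weakly monotone parametrization $(\theta',t')$ of $\Gamma'_i$ with $|\theta'-\theta|<\delta$ and $|t'-t|<2\eps$. The total variation of $t'$ depends only on $\varphi'$.

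Let $(\theta_r,t_r)$ be the Poisson integral of $(\theta,t)$ on the circle of radius $r$. The total variation of $\theta_r$ is at most $2L_i$. Choose $r<1$ so that this pair is within $\delta$ of $(\theta,t)$, and the Poisson integral has area less than $\delta$ on $\{r<|w|<1\}$. Attach to $C_i$ this annulus, followed by the linear homotopies from $(\theta_r,t_r)$ to $(\theta_r,t')$ and from $(\theta_r,t')$ to $(\theta',t')$. The added area is at most
\[
\delta+2L_i(2\eps+\delta)+2\delta\,{\rm Var}(t').
\]
Doing this for each $i$ gives a surface of the same topological type spanning $\Gamma'$. We conclude by letting $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:equiv}]
Let $(O,\psi)$ be a minimizer in $\W_g$. By Theorem \ref{thm:main}, $(\overline O,\psi)$ is a classical solution with at most $g$ islands. By Lemma \ref{lem:double}, its double is the image of an orientable minimal surface of genus at most $g$ and area $2\F(O,\psi)$. So $m_g(\Gamma)\le2\min_{\W_g}\F$.

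For the opposite inequality take $\varphi'$ as in Lemma \ref{lem:approx}. By \ref{M2} and Theorem \ref{thm:rigid}, $2\min_{\W_g}\F_{\varphi'}\le m_g(\Gamma')$. Since $|\F_\varphi-\F_{\varphi'}|\le\eps\Hs^1(\partial\Om)$, we obtain
\[
2\min_{\W_g}\F_\varphi\le m_g(\Gamma)+6\eps\,\Hs^1(\partial\Om).
\]
Letting $\eps\to0$ proves the equality of the two values, and with it $(i)$.

By Theorem \ref{thm:rigid}, a Douglas solution for $m_g(\Gamma)$ is an embedding onto the double of a classical solution $(E,\psi)$. Moreover $(\inte E,\psi)\in\W_g$ and $2\F(\inte E,\psi)=m_g(\Gamma)$, so this pair is a minimizer. It is clearly determined by the surface, and $(ii)$ follows.
\end{proof}

\subsection{An example in which the genus matters}\label{sec:example}

Fix $n\ge1$, $g\ge0$ and $H>0$. Let $L:=(g+1)(2H^2+2H)$ and $\Om:=(0,L)\times(0,1)$. Let $f:[0,L]\to[0,H]$ consist of $g+1$ equal periods. Each period is a \emph{valley} of length $2H^2$, on which $f=0$, followed by a \emph{tent} of base $2H$, height $H$ and slopes $\pm1$. Place all points $p_i,q_i$, and all arcs $\partial^0_i\Om$, inside the right side of $\Om$. Choose a Lipschitz Jordan datum with $\varphi\le\eps$ on that side, and $\varphi=f(x_1)+\eps$ on the other three.

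Take $\psi:=f(x_1)$, with the $g+1$ rectangles over the valleys as islands. For small $\eps$ this gives
\[
\min_{\W_{g+1}}\F\le2\sqrt2\,(g+1)H+\eps\Hs^1(\partial\Om)\le3(g+1)H .
\]

Now let $(O,\psi)\in\W_g$. If $O$ misses one of these rectangles, then $\F(O,\psi)\ge|\Om\setminus O|\ge2H^2$. Otherwise an island meets two of them, or an attached component meets one. In both cases the projection of $O$ on the $x_1$-axis covers the open base of a tent. On almost every line $\{x_1=c\}$ over this base, $\psi$ vanishes on an interval, while the datum exceeds $f(c)$ at both ends. By slicing,
\[
\F(O,\psi)\ge\V(\psi)\ge2\int_{\rm tent}f\,dx_1=2H^2 .
\]
Theorem \ref{thm:equiv} therefore yields
\[
\frac{m_g(\Gamma)}{m_{g+1}(\Gamma)}\ge\frac{2H}{3(g+1)},
\]
which is arbitrarily large for large $H$.

\end{document}
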